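\documentclass[preprint,eqsecnum,aps,nofootinbib]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\ket}[1]{\lvert #1 \rangle}
\newcommand{\bra}[1]{\langle #1 \rvert}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Is distillable entanglement necessary in quantum illumination?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The amount of signal-idler entanglement is known not to determine the advantage of quantum illumination over coherent-state illumination. Can discord, squeezing or bound entanglement supply that advantage instead? We examine probes with any number of signal modes and an arbitrary idler, at every reflectivity $\kappa$ for which the background of $N_B$ photons destroys entanglement. If the probe is not one-copy distillable, we prove that its Stein exponent never exceeds the coherent-state value, and that its Chernoff exponent exceeds the coherent-state value at most by a factor $1+\kappa/(2N_B)+O(N_B^{-2})$. We also find the largest advantage compatible with a given weight of distillable entanglement. It follows that copies of a bipartite state can be turned by local operations and classical communication into a probe with the $6$ dB advantage if and only if the state is distillable.
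\end{abstract}
\maketitle

\section{Introduction}

Entanglement serves as a resource throughout quantum information processing\cite{review}, and it comes in two kinds. Distillable entanglement can be converted into Bell pairs by local operations and classical communication (LOCC), while bound entanglement cannot\cite{bound}. Every entangled state with positive partial transpose (PPT) is of the second kind. Such states are still useful for sensing. They can outperform all separable states in metrology\cite{toth18}, and each of them helps in some channel discrimination problem\cite{piani09}.

Quantum illumination\cite{lloyd08,tan08} is the channel discrimination problem posed by a faint target in bright thermal noise. A signal (S) is sent toward the target, and the return (R) is measured together with a stored idler (I). For a weak signal, a two-mode squeezed vacuum (TMSV) state gives an error exponent approaching four times that of a coherent state of equal energy. This $6$ dB advantage appears although no entanglement is left between R and I.

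The origin of the advantage has been debated. It was attributed to discord in Refs.~\cite{discord1,discord2}, and a recent study of two-qubit probes, which uses local measurements as its benchmark, finds an advantage for separable states\cite{asadollahi26}. Mixed Gaussian probes were compared with coherent states in Ref.~\cite{karsa20}. Kim, Hwang, Jung and Park\cite{kim21} squeezed the TMSV state in two ways and found that the advantage drops while the entanglement stays constant or grows. They concluded that entanglement is not the only resource, and asked what the others are.

The closest general results concern optimal probes. De Palma and Borregaard\cite{palma18} proved for asymmetric testing that the TMSV state is the best probe, and that a coherent state is the best probe without an idler. Bradshaw \textit{et al.}\cite{brad21} reached the same conclusions for symmetric testing with one signal mode in the limit of zero reflectivity. A bound for idler-free probes passes to separable probes by convexity, but it does not pass to bound entangled ones. For symmetric testing at nonzero reflectivity, the best bound known to us for general nonclassical probes, even without an idler, is that of Nair and Gu\cite{nair20}. It leaves room for the full $6$ dB.

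Can anything take the place of distillable entanglement in quantum illumination? We show that nothing can. In Sec.~II we fix the setting. In Sec.~III we prove that a probe which is not one-copy distillable has no advantage at all in the Stein exponent. In Sec.~IV we bound its Chernoff exponent; for the parameters of Ref.~\cite{tan08} the possible advantage is less than $0.0014$ dB. Both results hold at finite reflectivity, for non-Gaussian and mixed probes with any number of modes. In Sec.~V we compute the low-reflectivity Chernoff exponent of an arbitrary probe and find its maximum at a given weight of distillable entanglement. In Sec.~VI we show that every distillable state yields the full advantage after LOCC. Sec.~VII contains the conclusion.

\section{Brief review of quantum illumination with arbitrary probes}

A probe is a state $\rho$ of $m$ signal modes $\hat a_1,\dots,\hat a_m$ and an idler of finite or countable dimension. The signal carries on average $N_T=mN_S$ photons, with $0<N_S<\infty$. With $\hat W(\lambda)=\exp\sum_k(\lambda_k\hat a_k^\dagger-\lambda_k^*\hat a_k)$, the probe is specified by its normally ordered characteristic function
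\begin{equation}
\chi(\lambda)=e^{|\lambda|^2/2}\,\Tr_S[\rho\,\hat W(\lambda)],
\end{equation}
which is an operator on the idler.

We use the model of Refs.~\cite{tan08,kim21}. The return modes are $\hat b_k=\sqrt\kappa\,\hat a_k+\sqrt{1-\kappa}\,\hat e_k$, where $\hat e_k$ is thermal with $N_B/(1-\kappa)$ photons and $N_B>0$. An absent target corresponds to $\kappa=0$. Let $\sigma_\theta$ be the state of R and I with characteristic function
\begin{equation}
\label{family}
\chi(\theta\lambda)\,e^{-N_B|\lambda|^2}.
\end{equation}
It exists for $0\le\theta\le\sqrt{N_B+1}$, because it is produced by a pure loss of transmissivity $\theta^2/(N_B+1)$ followed by a quantum-limited amplifier of gain $N_B+1$. The states for target absence and presence are
\begin{equation}
\rho_0=\sigma_0=\tau\otimes\rho_I, \qquad \rho_1=\sigma_{\sqrt\kappa},
\end{equation}
where $\tau\propto e^{-\beta\hat n}$, $\hat n=\sum_k\hat b_k^\dagger\hat b_k$ and $\beta=\ln(1+1/N_B)$.

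The channel breaks entanglement exactly when $\kappa\le N_B$\cite{holevo08}. We assume this throughout; it includes the usual regime $\kappa\ll1\ll N_B$. For $\theta^2\le N_B$ we have
\begin{equation}
\label{prepare}
\sigma_\theta=\int dz\;\tau_z\otimes\bra z\rho\ket z, \qquad dz\equiv\frac{d^{2m}z}{\pi^m}.
\end{equation}
Here $\ket z$ is a coherent state of S, and $\tau_z$ is the thermal state with $N'=N_B-\theta^2$ photons per mode, displaced by $\theta z$. Indeed, the characteristic function of the right-hand side is $\chi(\theta\lambda)e^{-\theta^2|\lambda|^2}e^{-N'|\lambda|^2}$.

Suppose that $M\to\infty$ copies of the probe are used, with the best joint measurement. At fixed miss probability, the false-alarm probability decays with the Stein exponent\cite{stein,jops}
\begin{equation}
\xi_{St}=D(\rho_1\Vert\rho_0)=\Tr[\rho_1(\ln\rho_1-\ln\rho_0)].
\end{equation}
The average error probability decays with the quantum Chernoff (QC) exponent\cite{chernoff,jops}
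\begin{equation}
\xi_{QC}=\sup_{0<s<1}(-\ln Q_s), \qquad Q_s=\Tr[\rho_0^s\rho_1^{1-s}].
\end{equation}
A coherent state with $N_T$ photons gives\cite{tan08,palma18}
\begin{equation}
\label{coherent}
\xi_{St}^{coh}=\beta\kappa N_T, \qquad
\xi_{QC}^{coh}=\frac{\kappa N_T}{(\sqrt{N_B+1}+\sqrt{N_B})^2}=\kappa N_T\tanh\frac\beta4 .
\end{equation}
The advantage in the error probability is $10\log_{10}\Gamma$ (dB), where $\Gamma=\xi_{QC}/\xi_{QC}^{coh}$.

Next we recall distillability. For two signal vectors $\ket{f_0}$ and $\ket{f_1}$, define the idler operators $X_{\mu\nu}=\bra{f_\mu}\rho\ket{f_\nu}$ and the block matrices
\begin{equation}
\label{blocks}
X=\begin{pmatrix}X_{00}&X_{01}\\X_{10}&X_{11}\end{pmatrix}, \qquad
\tilde X=\begin{pmatrix}X_{00}&X_{10}\\X_{01}&X_{11}\end{pmatrix}.
\end{equation}
Every state has $X\ge0$. Let $\mathcal U$ be the set of states for which also $\tilde X\ge0$ for all $\ket{f_0},\ket{f_1}$. Equivalently, the partial transpose of $\rho$ has nonnegative expectation on all vectors of Schmidt rank at most two. The states outside $\mathcal U$ are called one-copy distillable, and a state is distillable if and only if one of its tensor powers lies outside $\mathcal U$\cite{bound}. The set $\mathcal U$ is closed, convex and invariant under local filtering. It contains all separable and all bound entangled states.

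We will repeatedly use an elementary fact. If $\sigma=\sum_jp_j\ket j\bra j$ with all $p_j>0$, then
\begin{equation}
\label{schur}
\begin{pmatrix}\sigma&Y^\dagger\\Y&Z\end{pmatrix}\ge0
\quad\Longrightarrow\quad
\sum_{i,j}\frac{|Y_{ij}|^2}{p_j}\le\Tr Z .
\end{equation}
To see this, evaluate the matrix on the vector $(-\sum_{j\le J}Y_{ij}^*\ket j/p_j,\ \ket i)$. This gives $\sum_{j\le J}|Y_{ij}|^2/p_j\le Z_{ii}$. Then let $J\to\infty$ and sum over $i$.

\section{Undistillable probes in asymmetric hypothesis testing}

In this section and the next, $\rho\in\mathcal U$. We will show that the entropy $S(\sigma_\theta)$ cannot decrease with $\theta$. As in Carlen's treatment of the Wehrl entropy\cite{carlen91} and in the quantum entropy power inequality\cite{konig14}, the entropy will be controlled by a Fisher information for displacements. The point here is that the right-logarithmic-derivative information\cite{yuen73} has two operator orderings. Positivity of $X$ bounds one of them, and positivity of $\tilde X$ bounds the other.

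We first remove questions of convergence. Let $P_n$ project the signal on at most $n$ photons and the idler on its first $n$ basis vectors. Let $\pi_n$ be the maximally mixed state on the span of those vectors, and put
\begin{equation}
\label{regular}
\rho^{(n)}=(1-1/n)P_n\rho P_n+\epsilon_n\ket0\bra0\otimes\pi_n ,
\end{equation}
where $\epsilon_n>0$ is fixed by normalization. These probes belong to $\mathcal U$, carry at most $N_T$ photons on average, and converge to $\rho$ in trace norm. The relative entropy is jointly lower semicontinuous\cite{wehrl78}. Hence any bound $D(\sigma_\phi\Vert\sigma_\theta)\le cN_T$, with $c\ge0$ independent of the probe, need only be proved for probes of the form (\ref{regular}).

Assume therefore that $\rho$ has this form, with a finite-dimensional idler. Then $\bra z\rho\ket z$ is a polynomial times $e^{-|z|^2}$, and $\sigma_\theta$ has finite moments of all orders. Since $\chi$ is a polynomial, $\sigma_\theta$ is a polynomial in $\theta$. Also $\sigma_\theta\ge\epsilon_n\tau\otimes\pi_n$, so operator monotonicity of the logarithm gives
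\begin{equation}
\label{logbound}
0\le-\ln\sigma_\theta\le\mathrm{const}\times(1+\hat n).
\end{equation}

Fix $0<\theta<\sqrt{N_B}$ and a mode $k$, and write $\hat b=\hat b_k$ and $C=[\sigma_\theta,\hat b]$. In Eq.~(\ref{blocks}) choose
\begin{equation}
\label{qubit}
\ket{f_0}=\ket z, \qquad \ket{f_1}=(\hat a_k^\dagger-z_k^*)\ket z=\hat W(z)\hat a_k^\dagger\ket0 .
\end{equation}
The displacements of any unit vector resolve the identity, so $\int dz\,\Tr X_{00}=\int dz\,\Tr X_{11}=1$. Direct differentiation gives
\begin{equation}
\frac{\partial X_{00}}{\partial z_k^*}=X_{10}, \qquad \frac{\partial\tau_z}{\partial z_k^*}=\theta\,[\tau_z,\hat b].
\end{equation}
By Eq.~(\ref{prepare}) we have $C=\int dz\,[\tau_z,\hat b]\otimes X_{00}$, and an integration by parts yields
\begin{equation}
\label{parts}
\theta^2C=-\theta\int dz\;\tau_z\otimes X_{10}.
\end{equation}
With $\hat c=\hat b-\theta z_k$, the displaced thermal state obeys
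\begin{equation}
\label{thermal}
N'[\tau_z,\hat b]=\hat c\,\tau_z, \qquad (N'+1)[\tau_z,\hat b]=\tau_z\hat c ,
\end{equation}
as one checks in the displaced Fock basis. Since $N'+\theta^2=N_B$, Eqs.~(\ref{parts}) and (\ref{thermal}) combine into
\begin{eqnarray}
\label{C1}
N_B\,C&=&\int dz\,\left(\hat c\,\tau_z\otimes X_{00}-\theta\,\tau_z\otimes X_{10}\right),\\
\label{C2}
(N_B+1)\,C^\dagger&=&\int dz\,\left(\hat c^\dagger\tau_z\otimes X_{00}-\theta\,\tau_z\otimes X_{01}\right).
\end{eqnarray}
These are the lower left entries of the two block matrices
\begin{eqnarray}
\label{gram1}
\int dz\begin{pmatrix}1&0\\\hat c&-\theta\end{pmatrix}(\tau_z\otimes X)\begin{pmatrix}1&\hat c^\dagger\\0&-\theta\end{pmatrix}
&=&\begin{pmatrix}\sigma_\theta&N_BC^\dagger\\N_BC&Z_1\end{pmatrix},\\
\label{gram2}
\int dz\begin{pmatrix}1&0\\\hat c^\dagger&-\theta\end{pmatrix}(\tau_z\otimes\tilde X)\begin{pmatrix}1&\hat c\\0&-\theta\end{pmatrix}
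&=&\begin{pmatrix}\sigma_\theta&(N_B+1)C\\(N_B+1)C^\dagger&Z_2\end{pmatrix}.
\end{eqnarray}
Using $\Tr[\hat c\,\tau_z]=0$ and $\Tr[\hat c^\dagger\hat c\,\tau_z]=N'$, we find $\Tr Z_1=N'+\theta^2=N_B$ and $\Tr Z_2=N_B+1$. The first matrix is positive for every probe. The second is positive because $\rho\in\mathcal U$, and this is the only use of that assumption. In the eigenbasis of $\sigma_\theta=\sum_jp_j\ket j\bra j$, where $C_{ij}=(p_i-p_j)b_{ij}$, Eq.~(\ref{schur}) now gives
\begin{equation}
\label{fisher}
\sum_{i,j}\frac{|C_{ij}|^2}{p_j}\le\frac1{N_B}, \qquad \sum_{i,j}\frac{|C_{ij}|^2}{p_i}\le\frac1{N_B+1}.
\end{equation}

We next relate these sums to the entropy. Differentiating Eq.~(\ref{family}) gives the master equation of a damped oscillator,
\begin{equation}
\label{master}
-\frac\theta2\frac{d\sigma_\theta}{d\theta}=\sum_k\mathcal L_k(\sigma_\theta), \qquad
\mathcal L_k=(N_B+1)\mathcal D[\hat b_k]+N_B\mathcal D[\hat b_k^\dagger],
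\end{equation}
where $\mathcal D[\hat b](\sigma)=\hat b\sigma\hat b^\dagger-\frac12\{\hat b^\dagger\hat b,\sigma\}$. With $K=-\ln\sigma_\theta$ we have
\begin{equation}
\label{production}
\Tr[\mathcal L_k(\sigma_\theta)K]=\sum_{i,j}|b_{ij}|^2\,[N_Bp_i-(N_B+1)p_j]\ln\frac{p_i}{p_j}.
\end{equation}
By Eq.~(\ref{logbound}), each of the four series contained here is bounded by a multiple of $\Tr[\sigma_\theta(1+\hat n)^2]$, so all converge absolutely.

For $p,q>0$ we have
\begin{eqnarray}
\label{scalar}
&&[N_Bp-(N_B+1)q]\ln\frac pq+(p-q)=(p-q)^2\int_0^1dy\,\frac{N_B+y}{yp+(1-y)q}\\
&&\qquad\le(p-q)^2\int_0^1\frac{dy}{N_B+y}\left[\frac{y(N_B+1)^2}{p}+\frac{(1-y)N_B^2}{q}\right].\nonumber
\end{eqnarray}
The equality follows from $(p-q)(N_B+y)=[yp+(1-y)q]+[N_Bp-(N_B+1)q]$. The second line is the Cauchy-Schwarz inequality applied to $N_B+y=y(N_B+1)+(1-y)N_B$. Now set $p=p_i$ and $q=p_j$, multiply by $|b_{ij}|^2$, and sum. The commutation relation gives $\sum_{i,j}|b_{ij}|^2(p_i-p_j)=1$, so Eq.~(\ref{fisher}) yields
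\begin{equation}
\label{sign}
\Tr[\mathcal L_k(\sigma_\theta)K]+1\le\int_0^1dy\,\frac{y(N_B+1)+(1-y)N_B}{N_B+y}=1 .
\end{equation}

By Eqs.~(\ref{master}) and (\ref{sign}), the polynomial $\phi\mapsto\Tr[\sigma_\phi K]$ has nonnegative slope at $\phi=\theta$. Klein's inequality says that $S(\sigma_\phi)\le\Tr[\sigma_\phi K]$, with equality at $\phi=\theta$. Therefore
\begin{equation}
\liminf_{\phi\uparrow\theta}\frac{S(\sigma_\theta)-S(\sigma_\phi)}{\theta-\phi}\ge0
\end{equation}
for every $0<\theta<\sqrt{N_B}$. The entropy is continuous on states of bounded energy\cite{wehrl78}. It follows that $S(\sigma_\theta)$ is nondecreasing on $[0,\sqrt{N_B}]$.

The idler marginal of $\sigma_\theta$ is $\rho_I$, and the return carries $mN_B+\theta^2N_T$ photons. Thus
\begin{equation}
\label{balance}
D(\sigma_\theta\Vert\sigma_0)=\beta\theta^2N_T+S(\sigma_0)-S(\sigma_\theta),
\end{equation}
and the monotonicity of the entropy becomes
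\begin{equation}
\label{increment}
D(\sigma_\theta\Vert\sigma_0)-D(\sigma_\phi\Vert\sigma_0)\le\beta N_T(\theta^2-\phi^2), \qquad 0\le\phi\le\theta\le\sqrt{N_B}.
\end{equation}
We set $\phi=0$ and remove the cutoff. The result is that \emph{for every $\rho\in\mathcal U$, every $m$ and every $\kappa\le N_B$,}
\begin{equation}
\label{main1}
\xi_{St}\le\kappa N_T\ln\left(1+\frac1{N_B}\right)=\xi_{St}^{coh}.
\end{equation}
The bound is attained by a coherent state, which belongs to $\mathcal U$.

When $S(\rho_I)$ is finite, Eq.~(\ref{main1}) states that the conditional entropy obeys $S(R|I)\ge mg(N_B)$, where $g(n)=(n+1)\ln(n+1)-n\ln n$. Without an idler this is the Gaussian minimum output entropy theorem\cite{ghg15} for these channels, on which the idler-free result of Ref.~\cite{palma18} rests. We have not used that theorem. The argument above extends it to all side information that is not one-copy distillable.

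\section{Undistillable probes in symmetric hypothesis testing}

The trivial estimate $\xi_{QC}\le\xi_{St}$ loses the very factor of four that is at issue. To recover it we look for a state that is close to both $\rho_0$ and $\rho_1$. For any state $\sigma$,
\begin{equation}
\label{variational}
-\ln Q_s\le sD(\sigma\Vert\rho_0)+(1-s)D(\sigma\Vert\rho_1).
\end{equation}
For invertible matrices this is standard\cite{mosonyi17}. With $H=s\ln\rho_0+(1-s)\ln\rho_1$, the right-hand side is at least $-\ln\Tr\,e^H$ by the Gibbs variational principle, and $\Tr\,e^H\le Q_s$ by the Golden-Thompson inequality. In general, apply to all three states a sequence of channels whose outputs are invertible matrices and converge to their inputs in trace norm, for instance truncations followed by weak depolarization. The relative entropies do not increase. The quantity $Q_s$ is continuous in trace norm, by H\"older's inequality and $\Vert\rho^s-\sigma^s\Vert_{1/s}\le\Vert\rho-\sigma\Vert_1^s$\cite{ando88}. Hence Eq.~(\ref{variational}) holds in the limit.

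We take $\sigma=\sigma_{\alpha\sqrt\kappa}$ with $0\le\alpha\le1$. Eq.~(\ref{main1}) gives
\begin{equation}
\label{left}
D(\sigma\Vert\rho_0)\le\alpha^2\beta\kappa N_T .
\end{equation}
To bound $D(\sigma\Vert\rho_1)$ we separate the two states in small steps while noise is being added. This adapts to beam splitters the shifted composition method for classical diffusions\cite{altschuler23}. We again assume the form (\ref{regular}), so that all entropies below are finite.

Introduce $m$ further modes R$'$. For real $u,v$ with $u^2+v^2\le N_B$, let $\omega(u,v)$ be the state of R, R$'$ and I with characteristic function
\begin{equation}
\chi(u\lambda+v\lambda')\,e^{-N_B(|\lambda|^2+|\lambda'|^2)} .
\end{equation}
For $u\ge0$ its marginal on R and I is $\sigma_u$, and $\omega(u,0)=\sigma_u\otimes\tau$. Mixing R with R$'$ on $m$ identical beam splitters rotates the vector $(u,v)$. In particular $\omega(u,v)$ is unitarily equivalent to $\sigma_{\sqrt{u^2+v^2}}\otimes\tau$, by a unitary that fixes $\omega(0,0)$. Thus
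\begin{equation}
\label{rotation}
D\big(\omega(u,v)\Vert\omega(0,0)\big)=D(\sigma_{\sqrt{u^2+v^2}}\Vert\sigma_0).
\end{equation}
Because the logarithm of a tensor product is a sum, we also have
\begin{equation}
\label{chain}
D\big(\omega(u,v)\Vert\omega(t,0)\big)=D(\sigma_u\Vert\sigma_t)+D\big(\omega(u,v)\Vert\omega(u,0)\big)
\end{equation}
for $0\le t\le\sqrt{N_B}$. Setting $t=0$ and using Eqs.~(\ref{rotation}) and (\ref{increment}) shows that the last term is at most $\beta N_Tv^2$. Now rotate both states on the left of Eq.~(\ref{chain}) by an angle $0\le\gamma\le\pi/2$ and discard R$'$. The data processing inequality gives
\begin{equation}
\label{step}
D(\sigma_{u\cos\gamma-v\sin\gamma}\Vert\sigma_{t\cos\gamma})\le D(\sigma_u\Vert\sigma_t)+\beta N_Tv^2
\end{equation}
whenever $u\cos\gamma\ge v\sin\gamma$.

Let $\kappa<N_B$, choose $\sqrt\kappa<t_0<\sqrt{N_B}$, and put $\Delta=1/\kappa-1/t_0^2$. For $l=0,1,\dots,L$ define
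\begin{equation}
\frac1{t_l^2}=\frac1{t_0^2}+\frac{l\Delta}L, \qquad
u_l=\left[1-\frac{l(1-\alpha)}L\right]t_l, \qquad
v=\frac{1-\alpha}{\sqrt{L\Delta}} .
\end{equation}
For large $L$ we have $u_l^2+v^2\le t_0^2+v^2\le N_B$. The choice $\cos\gamma=t_{l+1}/t_l$ gives $\sin\gamma=t_{l+1}\sqrt{\Delta/L}$, and hence $u_l\cos\gamma-v\sin\gamma=u_{l+1}$. So Eq.~(\ref{step}) leads from $(u_l,t_l)$ to $(u_{l+1},t_{l+1})$. The sequence starts at $u_0=t_0$, where the relative entropy vanishes, and ends at $(\alpha\sqrt\kappa,\sqrt\kappa)$. The $L$ steps cost $\beta N_T(1-\alpha)^2/\Delta$ in total. Letting $t_0\to\sqrt{N_B}$ and removing the cutoff, we obtain
\begin{equation}
\label{right}
D(\sigma\Vert\rho_1)\le\frac{(1-\alpha)^2}{1-\kappa/N_B}\,\beta\kappa N_T .
\end{equation}

The bounds (\ref{left}) and (\ref{right}) coincide for $\alpha=1/(1+\sqrt{1-\kappa/N_B})$. When $\kappa=N_B$ this choice is $\sigma=\rho_1$, and Eq.~(\ref{right}) is not needed. From Eq.~(\ref{variational}) we conclude that \emph{for every $\rho\in\mathcal U$, every $m$ and every $\kappa\le N_B$,}
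\begin{equation}
\label{main2}
\xi_{QC}\le\frac{\kappa N_T\ln(1+1/N_B)}{\left(1+\sqrt{1-\kappa/N_B}\right)^2}.
\end{equation}
For $N_B\gg1$ this is one quarter of the bound $-N_T\ln[1-\kappa/(N_B+1)]$ of Ref.~\cite{nair20}, which applies to all probes. Dividing by Eq.~(\ref{coherent}) and using $y\coth y\le1+y^2/3$, $\beta\le1/N_B$ and $(1+y)^2\ge4y$, we get
\begin{equation}
\label{gamma}
\Gamma\le\frac{1+1/(48N_B^2)}{\sqrt{1-\kappa/N_B}}=1+\frac{\kappa}{2N_B}+O(N_B^{-2}),
\end{equation}
uniformly in $N_S$ and $m$. For the values $\kappa=0.01$ and $N_B=20$ of Ref.~\cite{tan08} this gives $\Gamma<1.00031$, or less than $0.0014$ dB.

A term of order $\kappa/N_B$ must be present in Eq.~(\ref{gamma}). Consider the displaced squeezed probe with homodyne detection of Ref.~\cite{spedalieri21}, with squeezing parameter $r$. Without the target, the outcome is Gaussian with mean zero and variance $V_0=N_B+1/2$. With the target, the mean is $[2\kappa(N_S-\sinh^2r)]^{1/2}$ and the variance is $V_1=V_0-\kappa(1-e^{-2r})/2$. A threshold on the sample mean achieves the exponent $\kappa(N_S-\sinh^2r)/(\sqrt{V_0}+\sqrt{V_1})^2$. Letting $N_S\to\infty$ and then $r\to\infty$, its ratio to $\xi_{QC}^{coh}$ tends to $1+\kappa/(4N_B)+O(N_B^{-2})$. The coefficient of $\kappa/N_B$ in Eq.~(\ref{gamma}) is therefore optimal within a factor of two.

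\section{Effect of a distillable component at low reflectivity}

In this section $\rho$ is an arbitrary fixed probe, $N_B>0$ is arbitrary, and $\kappa=\theta^2\to0$. We restrict the idler to the support of $\rho_I=\sum_\mu q_\mu\ket\mu\bra\mu$, so that $\sigma_0$ has no kernel, and define $A_k=\Tr_S[\hat a_k\rho]$. For nearby states of finite dimension the QC exponent is given by a known metric\cite{chernoff}, which was applied to pure probes in Ref.~\cite{brad21}. We first justify this expansion for every probe of finite energy.

Purify the probe, and dilate the loss and the amplifier described below Eq.~(\ref{family}). This gives a purification $\Psi_\theta$ of $\sigma_\theta$. It is differentiable in norm at $\theta=0$, because the beam-splitter generator, acting on the probe and a vacuum input, gives a vector of squared norm $N_T$. So $\sigma_\theta$ is differentiable in trace norm at $\theta=0$, and Eq.~(\ref{family}) identifies the derivative as
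\begin{equation}
\label{derivative}
\sigma'=\sum_k[\hat b_k^\dagger,\tau]\otimes A_k+\mathrm{h.c.}=\frac1{N_B+1}\sum_k\hat b_k^\dagger\tau\otimes A_k+\mathrm{h.c.}
\end{equation}

Regard $\Psi_\theta$ as a Hilbert-Schmidt operator with $\sigma_\theta=\Psi_\theta\Psi_\theta^\dagger$. The map $\Psi\mapsto(\Psi\Psi^\dagger)^{1/2}$ is Lipschitz with constant $\sqrt2$ in the Hilbert-Schmidt norm\cite{araki81}. It has a derivative at $\Psi_0$ in every direction with finitely many nonzero entries in the completed Schmidt bases of $\Psi_0$, since such a perturbation changes only a finite, positive definite block of $\sigma_0$. These directions are dense. The Lipschitz property then gives a derivative along the curve $\Psi_\theta$ as well. Thus $T_\theta=(\sqrt{\sigma_\theta}-\sqrt{\sigma_0})/\theta$ converges in Hilbert-Schmidt norm to a Hermitian operator $T$, which solves
\begin{equation}
\label{sylvester}
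T\sqrt{\sigma_0}+\sqrt{\sigma_0}\,T=\sigma' .
\end{equation}

Let $p_i$ and $\ket i$ now be the eigenvalues and eigenvectors of $\sigma_0$. Expanding in the eigenbases of $\sigma_0$ and $\sigma_\theta$ gives the identity
\begin{equation}
\frac{1-Q_s}{\kappa}=\sum_i\bra iT_\theta\,F_s(p_i,\sigma_\theta)\,T_\theta\ket i, \qquad
F_s(p,q)=\frac{sp+(1-s)q-p^sq^{1-s}}{(\sqrt p-\sqrt q)^2}.
\end{equation}
The inequality of arithmetic and geometric means gives $F_s\ge0$ and $F_s(p,q)+F_s(q,p)\le1$, while $F_{1/2}=1/2$. For $p>0$ the function $F_s(p,q)$ extends continuously to all $0\le q\le1$. By dominated convergence,
\begin{equation}
\lim_{\kappa\to0}\frac{1-Q_s}\kappa=\sum_{i,j}F_s(p_i,p_j)|T_{ij}|^2\le\frac12\Tr\,T^2 ,
\end{equation}
with equality at $s=1/2$. The functions $(1-Q_s)/\kappa$ are concave in $s$ and their limit is maximal at an interior point, so their suprema also converge to $\frac12\Tr\,T^2$. We solve Eq.~(\ref{sylvester}) by $T_{ij}=\sigma'_{ij}/(\sqrt{p_i}+\sqrt{p_j})$, insert Eq.~(\ref{derivative}), and sum over the Fock states of R. The result is
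\begin{equation}
\label{lowkappa}
\lim_{\kappa\to0}\frac{\xi_{QC}}\kappa=\sum_{k,\mu,\nu}\frac{|\bra\mu A_k\ket\nu|^2}{\left(\sqrt{N_Bq_\mu}+\sqrt{(N_B+1)q_\nu}\right)^2}.
\end{equation}

This formula contains the examples of Ref.~\cite{kim21}. For the TMSV state, $q_n=N_S^n/(N_S+1)^{n+1}$ and $A=\sum_n\sqrt{nq_nq_{n-1}}\ket n\bra{n-1}$. Two-mode squeezing only changes $N_S$. Squeezing the signal by $r$ leaves $\rho_I$ unchanged and replaces $A$ by $A\cosh r\pm A^\dagger\sinh r$. For $N_B\gg1$ this multiplies Eq.~(\ref{lowkappa}) by $\cosh2r$, whereas the photon number grows faster, to $N_S\cosh2r+\sinh^2r$. This is the loss of advantage found there.

To bound Eq.~(\ref{lowkappa}), define
\begin{equation}
J_1=\sum_{k,\mu,\nu}\frac{|\bra\mu A_k\ket\nu|^2}{q_\nu}, \qquad
J_2=\sum_{k,\mu,\nu}\frac{|\bra\mu A_k\ket\nu|^2}{q_\mu}.
\end{equation}
We may assume that some $A_k$ is nonzero. Minkowski's inequality with exponent $-2$ then gives
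\begin{equation}
\label{minkowski}
\lim_{\kappa\to0}\frac{\xi_{QC}}\kappa\le\left(\sqrt{\frac{N_B+1}{J_1}}+\sqrt{\frac{N_B}{J_2}}\right)^{-2},
\end{equation}
with equality if $q_\mu/q_\nu$ is the same for all nonzero matrix elements. Consider the matrices
\begin{equation}
\label{three}
\begin{pmatrix}\rho_I&A_k^\dagger\\A_k&\Tr_S[\hat a_k\rho\hat a_k^\dagger]\end{pmatrix}, \quad
\begin{pmatrix}\rho_I&A_k\\A_k^\dagger&\Tr_S[\hat a_k\rho\hat a_k^\dagger]\end{pmatrix}, \quad
\begin{pmatrix}\rho_I&A_k\\A_k^\dagger&\Tr_S[\hat a_k^\dagger\rho\hat a_k]\end{pmatrix}.
\end{equation}
The first two are $X$ and $\tilde X$ for $\ket{f_0}=\ket{\mathbf n}$ and $\ket{f_1}=\hat a_k^\dagger\ket{\mathbf n}$, summed over all Fock states $\ket{\mathbf n}$. The third is the same sum of $X$ with $\ket{f_1}=\hat a_k\ket{\mathbf n}$. Hence the first and third are always positive. The second is positive for $\rho\in\mathcal U$, which is an operator form of the Hillery-Zubairy condition\cite{hillery06}.

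Now suppose that
\begin{equation}
\label{weight}
\rho=(1-w)\rho'+w\rho'', \qquad \rho'\in\mathcal U,
\end{equation}
where $\rho''$ is any state and $0\le w\le1$. In analogy with the best separable approximation\cite{lewenstein98}, we say that $\rho$ has distillable weight at most $w$. Applying Eq.~(\ref{schur}) to the first matrix in Eq.~(\ref{three}) and summing over $k$ gives $J_1\le mN_S$. Next add $1-w$ times the second matrix for $\rho'$ to $w$ times the third matrix for $\rho''$. The lower right entry of the sum has trace $\Tr[\rho\,\hat a_k^\dagger\hat a_k]+w$, so $J_2\le m(N_S+w)$. We conclude that \emph{every probe of distillable weight at most $w$ obeys}
\begin{equation}
\label{main3}
\lim_{\kappa\to0}\Gamma\le\left(\frac{\sqrt{N_B+1}+\sqrt{N_B}}{\sqrt{N_B+1}+\sqrt{N_BN_S/(N_S+w)}}\right)^2 .
\end{equation}

The bound is attained for all $m$, $N_S$, $N_B$ and $w$. For $w=0$ a coherent state attains it. For $w>0$, send $m$ TMSV states of $N_S/w$ photons with probability $w$, and otherwise send the vacuum and put the idler in an orthogonal flag state. This probe has $J_1=mN_S$, $J_2=m(N_S+w)$ and a constant ratio $q_\mu/q_\nu$.

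The case $w=m=1$ of Eq.~(\ref{main3}) is the optimum found in Ref.~\cite{brad21}. The case $w=0$ shows that probes in $\mathcal U$ have no low-reflectivity advantage at any noise level. For $N_B\gg1$, an advantage close to $6$ dB is possible exactly when $w\gg N_S$.

\section{Effect of distillation}

We use two results of Ref.~\cite{palma18}. Among all probes with at most $N_S$ photons per mode on average, $m$ TMSV states of $N_S$ photons maximize $\xi_{St}$. They also minimize $S(R|I)$ among such probes with finite $S(\rho_I)$. By Eq.~(\ref{balance}) their Stein exponent is $\xi_{St}^{coh}+m\,\delta(N_S)$, where
\begin{equation}
\delta(N_S)=g(N_B)+g(N_S)-g(n_1)-g(n_2)
\end{equation}
and $2n_1+1$, $2n_2+1$ are the symplectic eigenvalues of $\rho_1$. The second quoted result implies that $\delta$ is nondecreasing.

The covariance matrix of $\rho_1$\cite{tan08} gives
\begin{equation}
n_1-n_2=N_B-(1-\kappa)N_S, \qquad n_1(n_2+1)=N_B(N_S+1).
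\end{equation}
For $\kappa>0$ these relations force $n_1>N_B$ and $n_2<N_S$. Since $1/(n+1)<g'(n)<1/n$,
\begin{equation}
g(n_1)-g(N_B)<\ln\frac{n_1}{N_B}=\ln\frac{N_S+1}{n_2+1}<g(N_S)-g(n_2),
\end{equation}
so $\delta(N_S)>0$.

In Eq.~(\ref{weight}) with $w>0$, the state $\rho''$ has at most $N_S/w$ photons per mode. Joint convexity of the relative entropy and Eq.~(\ref{main1}) therefore give
\begin{equation}
\label{main4}
\xi_{St}\le\xi_{St}^{coh}+mw\,\delta(N_S/w).
\end{equation}
The flagged probe of Sec.~V attains this bound, because the relative entropy is additive over orthogonal blocks. So Eq.~(\ref{main4}) is the exact optimum at weight $w$ for every $\kappa\le N_B$.

Finally, let the transmitter and the holder of the idler share copies of an arbitrary bipartite state $\varrho$. They may turn any finite number of copies by LOCC, with postselection allowed, into a probe with at most $N_S$ photons per mode on average.

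If $\varrho$ is not distillable, all its tensor powers lie in $\mathcal U$. Every resulting probe is a mixture of locally filtered versions of such a power, so it lies in $\mathcal U$ and obeys Eqs.~(\ref{main1}) and (\ref{main2}). A coherent state can be prepared locally.

If $\varrho$ is distillable, distillation followed by teleportation prepares any truncation of $m$ TMSV states with arbitrary accuracy, inside the same truncated Fock space. The truncated state has fewer than $N_S$ photons per mode, so a sufficiently accurate preparation meets the energy constraint. Both exponents are lower semicontinuous in the probe, $\xi_{QC}$ being a supremum of continuous functions. Hence their suprema over these probes are at least the TMSV values. In particular,
\begin{equation}
\label{main5}
\sup_{\mathrm{LOCC}}\xi_{St}=
\begin{cases}
\xi_{St}^{coh}+m\,\delta(N_S) & \text{if $\varrho$ is distillable,}\\
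\xi_{St}^{coh} & \text{otherwise.}
\end{cases}
\end{equation}
Likewise, for $\kappa\ll1$ and $N_S\ll1\ll N_B$, the best advantage in the error probability approaches $6$ dB if $\varrho$ is distillable and $0$ dB if it is not.

\section{Conclusion}

The examples of Ref.~\cite{kim21} show that entanglement alone does not fix the advantage in quantum illumination, which left open the possibility that some other resource produces it. We have examined this possibility for all probes of finite energy.

First, a probe that is not one-copy distillable cannot beat the coherent-state Stein exponent at any $\kappa\le N_B$ [Eq.~(\ref{main1})]. Its relative gain in the QC exponent is at most $\kappa/(2N_B)+O(N_B^{-2})$ [Eq.~(\ref{gamma})], and no gain survives the limit $\kappa\to0$. Thus no amount of discord, local nonclassicality or bound entanglement in the probe can produce the $6$ dB advantage. Discord may still describe the correlations that survive in the received state, as proposed in Refs.~\cite{discord1,discord2}, but the transmitted state must have been distillable.

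Second, the weight of distillable entanglement sets a sharp ceiling on the advantage [Eqs.~(\ref{main3}) and (\ref{main4})]. A given entangled probe can fall far below this ceiling by spending photons on local squeezing. Once LOCC on many copies is allowed such waste can be undone, and distillability becomes both necessary and sufficient [Eq.~(\ref{main5})].

Two questions remain open. Our finite-reflectivity proofs rely on Eq.~(\ref{prepare}), so they do not cover weak backgrounds with $N_B<\kappa$, where entanglement can survive the round trip. Also, we have bounded the largest QC exponent in $\mathcal U$ at nonzero reflectivity but have not found its exact value.

\begin{thebibliography}{99}

\bibitem{review} R. Horodecki, P. Horodecki, M. Horodecki, and K. Horodecki, Rev. Mod. Phys. \textbf{81}, 865 (2009).

\bibitem{bound} M. Horodecki, P. Horodecki, and R. Horodecki, Phys. Rev. Lett. \textbf{78}, 574 (1997); \textbf{80}, 5239 (1998).

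\bibitem{toth18} G. T\'oth and T. V\'ertesi, Phys. Rev. Lett. \textbf{120}, 020506 (2018).

\bibitem{piani09} M. Piani and J. Watrous, Phys. Rev. Lett. \textbf{102}, 250501 (2009).

\bibitem{lloyd08} S. Lloyd, Science \textbf{321}, 1463 (2008).

\bibitem{tan08} S.-H. Tan \textit{et al.}, Phys. Rev. Lett. \textbf{101}, 253601 (2008), arXiv:0810.0534.

\bibitem{discord1} C. Weedbrook, S. Pirandola, J. Thompson, V. Vedral, and M. Gu, New J. Phys. \textbf{18}, 043027 (2016).

\bibitem{discord2} M. Bradshaw, S. M. Assad, J. Y. Haw, S.-H. Tan, P. K. Lam, and M. Gu, Phys. Rev. A \textbf{95}, 022333 (2017).

\bibitem{asadollahi26} M. Asadollahi and M. H. Zarei, \textit{Resources of the advantage in quantum illumination: Discord and entanglement}, arXiv:2602.09468.

\bibitem{karsa20} A. Karsa, G. Spedalieri, Q. Zhuang, and S. Pirandola, Phys. Rev. Research \textbf{2}, 023414 (2020), arXiv:2005.07733.

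\bibitem{kim21} M. Kim, M.-R. Hwang, E. Jung, and D. Park, \textit{Is entanglement a unique resource in quantum illumination?}, arXiv:2111.08941.

\bibitem{palma18} G. De Palma and J. Borregaard, Phys. Rev. A \textbf{98}, 012101 (2018), arXiv:1802.02158, Theorems 1--3.

\bibitem{brad21} M. Bradshaw, L. O. Conlon, S. Tserkis, M. Gu, P. K. Lam, and S. M. Assad, Phys. Rev. A \textbf{103}, 062413 (2021), arXiv:2010.09156.

\bibitem{nair20} R. Nair and M. Gu, Optica \textbf{7}, 771 (2020), arXiv:2002.12252.

\bibitem{holevo08} A. S. Holevo, Probl. Inf. Transm. \textbf{44}, 171 (2008).

\bibitem{stein} F. Hiai and D. Petz, Commun. Math. Phys. \textbf{143}, 99 (1991); T. Ogawa and H. Nagaoka, IEEE Trans. Inf. Theory \textbf{46}, 2428 (2000).

\bibitem{jops} V. Jak\v si\'c, Y. Ogata, C.-A. Pillet, and R. Seiringer, Rev. Math. Phys. \textbf{24}, 1230002 (2012).

\bibitem{chernoff} K. M. R. Audenaert \textit{et al.}, Phys. Rev. Lett. \textbf{98}, 160501 (2007); M. Nussbaum and A. Szko\l a, Ann. Statist. \textbf{37}, 1040 (2009).

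\bibitem{carlen91} E. A. Carlen, J. Funct. Anal. \textbf{97}, 231 (1991).

\bibitem{konig14} R. K\"onig and G. Smith, IEEE Trans. Inf. Theory \textbf{60}, 1536 (2014).

\bibitem{yuen73} H. P. Yuen and M. Lax, IEEE Trans. Inf. Theory \textbf{19}, 740 (1973).

\bibitem{wehrl78} A. Wehrl, Rev. Mod. Phys. \textbf{50}, 221 (1978).

\bibitem{ghg15} V. Giovannetti, A. S. Holevo, and R. Garc\'{\i}a-Patr\'on, Commun. Math. Phys. \textbf{334}, 1553 (2015).

\bibitem{mosonyi17} M. Mosonyi and T. Ogawa, Commun. Math. Phys. \textbf{355}, 373 (2017).

\bibitem{ando88} T. Ando, Math. Z. \textbf{197}, 403 (1988).

\bibitem{altschuler23} J. M. Altschuler and S. Chewi, \textit{Shifted composition I: Harnack and reverse transport inequalities}, arXiv:2311.14520.

\bibitem{spedalieri21} G. Spedalieri and S. Pirandola, \textit{Optimal squeezing for quantum target detection}, arXiv:2108.08573.

\bibitem{araki81} H. Araki and S. Yamagami, Commun. Math. Phys. \textbf{81}, 89 (1981).

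\bibitem{hillery06} M. Hillery and M. S. Zubairy, Phys. Rev. Lett. \textbf{96}, 050503 (2006).

\bibitem{lewenstein98} M. Lewenstein and A. Sanpera, Phys. Rev. Lett. \textbf{80}, 2261 (1998).

\end{thebibliography}

\end{document}
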